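\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}

\title{A short proof of Hyde's reduction of the Kohayakawa--Kreuter Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kohayakawa and Kreuter conjectured a threshold for the asymmetric Ramsey property $G_{n,p}\to(H_1,\ldots,H_r)$. Hyde reduced the $0$-statement of their conjecture to a deterministic colouring problem. We give a short proof of this reduction, and of the stronger form later found by Bowtell, Hancock and Hyde and by Kuperwasser, Samotij and Wigderson. The proof treats equal and unequal $2$-densities together. It rests on one counting inequality and on the fact that there are only exponentially many unlabelled graphs of bounded treewidth. As a supplement, we give a short form of Yancey's matroid approach to the colouring step, which makes the $0$-statement unconditional.
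\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

For graphs $G,H_1,\ldots,H_r$, the notation $G\to(H_1,\ldots,H_r)$ means that every colouring of $E(G)$ with colours $1,\ldots,r$ has, for some $i$, a copy of $H_i$ in colour $i$. We are concerned with the edge probabilities $p$ for which the binomial random graph $G_{n,p}$ asymptotically almost surely (a.a.s.) fails to have this property.

\subsection{Symmetric Ramsey properties}

Call a graph \emph{non-empty} if it has an edge. For a non-empty graph $J$ with at least three vertices, let $d_2(J):=(e(J)-1)/(v(J)-2)$. Set $d_2(K_2):=1/2$, and $d_2(J):=0$ if $J$ has no edges. The \emph{$2$-density} of $H$ is $m_2(H):=\max\{d_2(J):J\subseteq H\}$, and $H$ is \emph{strictly $2$-balanced} if this maximum is attained only at $J=H$. Note that $m_2(H)>1$ exactly when $H$ contains a cycle.

\begin{thm}[R\"odl and Ruci\'nski~\cite{rr1,rr2}]\label{thm:rr}
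Let $r\geq2$ and $m_2(H)>1$. There are constants $b,B>0$ such that a.a.s.\ $G_{n,p}\not\to(H,\ldots,H)$ if $p\leq bn^{-1/m_2(H)}$, and a.a.s.\ $G_{n,p}\to(H,\ldots,H)$ if $p\geq Bn^{-1/m_2(H)}$, where $r$ colours are used.
\end{thm}

The two halves of such a result are its \emph{$0$-statement} and its \emph{$1$-statement}, respectively.

\subsection{Asymmetric Ramsey properties}

Suppose that $m_2(H_1)\geq m_2(H_2)>1$. For a graph $J$, let
\[
d_2(J,H_2):=\frac{e(J)}{v(J)-2+1/m_2(H_2)}
\]
if $J$ is non-empty, and $d_2(J,H_2):=0$ otherwise. Let $m_2(H_1,H_2):=\max\{d_2(J,H_2):J\subseteq H_1\}$. If this maximum is attained only at $J=H_1$, then $H_1$ is \emph{strictly balanced with respect to $d_2(\cdot,H_2)$}. The hypothesis $m_2(H_2)>1$ in the following conjecture was added in~\cite{kss}.

\begin{conj}[Kohayakawa and Kreuter~\cite{kk}]\label{conj:kk}
Let $r\geq2$, and let $H_1,\ldots,H_r$ be non-empty graphs with $m_2(H_1)\geq\cdots\geq m_2(H_r)$ and $m_2(H_2)>1$. There are constants $b,B>0$ such that
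\[
\lim_{n\to\infty}\mathbb P[G_{n,p}\to(H_1,\ldots,H_r)]=
\begin{cases}
0&\text{if }p\leq bn^{-1/m_2(H_1,H_2)},\\
1&\text{if }p\geq Bn^{-1/m_2(H_1,H_2)}.
\end{cases}
\]
\end{conj}

The $1$-statement is a theorem of Mousset, Nenadov and Samotij~\cite{mns}. The $0$-statement was first proved for cycles~\cite{kk}, for cliques~\cite{msss}, and for a clique and a cycle~\cite{lmms}. Hyde~\cite{h} then reduced the general case to a deterministic problem, which we now describe.

\subsection{The family $\hat{\mathcal A}(H_1,H_2,\varepsilon)$}

A red/blue edge-colouring is \emph{valid} if it has no red copy of $H_1$ and no blue copy of $H_2$. Let $m(G):=\max\{e(J)/v(J):J\subseteq G,\ v(J)\geq1\}$. We borrow the following term from~\cite{bhh}.

\begin{define}
A pair $(H_1,H_2)$ with $m_2(H_1)\geq m_2(H_2)>1$ is a \emph{heart} if $H_2$ is strictly $2$-balanced and
\begin{itemize}
\item $H_1$ is strictly balanced with respect to $d_2(\cdot,H_2)$, when $m_2(H_1)>m_2(H_2)$;
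\item $H_1$ is strictly $2$-balanced, when $m_2(H_1)=m_2(H_2)$.
\end{itemize}
\end{define}

\begin{define}[\cite{msss,h}]
Let $\mathcal L^*_G$ be the set of copies $L$ of $H_2$ in $G$ such that, for each $e\in E(L)$, some copy $R$ of $H_1$ in $G$ satisfies $E(L)\cap E(R)=\{e\}$. Write $G\in\mathcal C^*$ if every edge of $G$ lies in a member of $\mathcal L^*_G$. Write $G\in\mathcal C$ if every edge of $G$ is the only common edge of some copy of $H_1$ and some copy of $H_2$ in $G$. Thus $\mathcal C^*\subseteq\mathcal C$.

The family $\hat{\mathcal A}(H_1,H_2,\varepsilon)$ consists of the $2$-connected graphs $G$ with $m(G)\leq m_2(H_1,H_2)+\varepsilon$ that lie in $\mathcal C^*$ when $m_2(H_1)>m_2(H_2)$, and in $\mathcal C$ when $m_2(H_1)=m_2(H_2)$.
\end{define}

\subsection{Reduction of Conjecture~\ref{conj:kk}}

\begin{conj}[{Hyde~\cite[Conjecture~1.8]{h}}]\label{conj:a}
For every heart $(H_1,H_2)$ with $H_1\not\cong H_2$ there is $\varepsilon>0$ such that $\hat{\mathcal A}(H_1,H_2,\varepsilon)$ is finite and each of its members has a valid colouring.
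\end{conj}

Our purpose is to give a short proof of the main theorem of~\cite{h}.

\begin{thm}[{Hyde~\cite[Theorem~1.9]{h}}]\label{thm:main}
Conjecture~\ref{conj:a} implies the $0$-statement of Conjecture~\ref{conj:kk}.
\end{thm}

Call $G$ a \emph{minimal Ramsey graph} if it has no valid colouring but each of its proper subgraphs has one. Theorem~\ref{thm:main} follows quickly from the next result, which we prove from first principles.

\begin{thm}\label{thm:prob}
For every heart $(H_1,H_2)$ there is $b>0$ such that, if $p\leq bn^{-1/m_2(H_1,H_2)}$, then a.a.s.\ every minimal Ramsey graph $G\subseteq G_{n,p}$ satisfies $m(G)\leq m_2(H_1,H_2)$.
\end{thm}

This is a form of the `probabilistic lemma' obtained independently by Bowtell, Hancock and Hyde~\cite{bhh} and by Kuperwasser, Samotij and Wigderson~\cite{ksw}. Its deterministic counterpart is also known.

\begin{thm}\label{thm:colour}
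For every heart $(H_1,H_2)$, every graph $G$ with $m(G)\leq m_2(H_1,H_2)$ has a valid colouring.
\end{thm}

For equal $2$-densities, see Kuperwasser and Samotij~\cite{ks} and also~\cite{bhh}. The case of unequal $2$-densities is due to Christoph, Martinsson, Steiner and Wigderson~\cite{cmsw}, who thereby completed the proof of Conjecture~\ref{conj:kk}. Yancey~\cite{y} has since proved a stronger decomposition theorem using matroids. Theorem~\ref{thm:colour} is not needed for Theorem~\ref{thm:main}. We include a short proof of it, based on Yancey's method, because together with Theorem~\ref{thm:prob} it gives the $0$-statement unconditionally.

\section{Overview of the proof of Theorem~\ref{thm:main}}\label{sec:overview}

\subsection{Proof sketch}

Let $\lambda(F):=v(F)-e(F)/m_2(H_1,H_2)$. This is the exponent of $n$ in the expected number of copies of $F$ at the threshold. Inside a minimal Ramsey graph we grow a subgraph $F$, starting from an edge and adding a piece of bounded size at each step. The piece can always be chosen so that either $\lambda(F)$ decreases, or $\lambda(F)$ is unchanged and the piece meets $F$ in a single edge (Lemma~\ref{lem:extend}).

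We stop when $F$ becomes too dense, or after a small multiple of $\log n$ steps. By then $\lambda$ has decreased only boundedly many times, so $F$ has bounded treewidth. The number of possibilities for $F$ is therefore a small power of $n$, and a union bound applies.

\subsection{Differences between our work and \cite{h,bhh,ksw}}

The growing strategy, including the choice of pieces, comes from earlier work~\cite{rr1,msss,h,ks,ksw}. The closest argument is that of~\cite{ksw}. Our choice of stopping rule and our use of the rationality of $m_2(H_1,H_2)$ are close to those in~\cite{ks,ksw}. The simplifications are as follows.

\begin{itemize}
\item The central difficulty is to control $\lambda$ when we add a copy of $H_2$ with copies of $H_1$ attached to its edges, since these copies may overlap arbitrarily. This occupies Sections~6.2 and~6.3 of~\cite{h}, and requires an involved computation in~\cite{ksw}. We first merge overlapping copies of $H_1$ into edge-disjoint clusters, and we treat $F$ as one more cluster. The clusters partition the edges of the copy of $H_2$, and the bound follows by summing one inequality over the parts.
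\item To count the possible outcomes, the earlier proofs prescribe where each piece is attached, either canonically~\cite{h} or by the order in which edges appeared~\cite{ks}. Counting by treewidth allows all choices to be arbitrary.
\item The case $m_2(H_1)=m_2(H_2)$ has a separate argument in~\cite{h,bhh}, and in~\cite{ksw} it is quoted from~\cite{ks}. Here one argument covers both cases.
\end{itemize}

\section{Organisation of paper}

Section~\ref{sec:notation} records what we need about densities, and Section~\ref{sec:minimal} what we need about minimal Ramsey graphs. We prove Theorem~\ref{thm:prob} in Section~\ref{sec:grow} and deduce Theorem~\ref{thm:main} in Section~\ref{sec:main}. The supplementary Section~\ref{sec:colour} proves Theorem~\ref{thm:colour}, and Section~\ref{sec:conclusion} contains concluding remarks.

\section{Notation, density measures and useful results}\label{sec:notation}

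Graphs are finite and simple. Unions and intersections of graphs are taken on both vertex sets and edge sets, so an intersection may have isolated vertices. Given $H_1,H_2$ with $m_2(H_1)\geq m_2(H_2)>1$, write $v_i:=v(H_i)$, $e_i:=e(H_i)$ and
\[
\alpha:=m_2(H_1,H_2),\qquad\beta:=m_2(H_2),\qquad\tau:=2-1/\beta>1.
\]
Define
\[
\lambda(F)=\lambda_1(F):=v(F)-\frac{e(F)}{\alpha},\qquad\lambda_2(F):=v(F)-\frac{e(F)}{\beta}.
\]
Clearly $\lambda_i(F\cup X)=\lambda_i(F)+\lambda_i(X)-\lambda_i(F\cap X)$.

For a non-empty graph $J$ with $v(J)\geq3$ we have $e(J)-\beta(v(J)-\tau)=(e(J)-1)-\beta(v(J)-2)$, so
\begin{equation}\label{eq:sign}
d_2(J,H_2)-\beta\quad\text{and}\quad d_2(J)-\beta\quad\text{have the same sign.}
\end{equation}
Also $d_2(K_2,H_2)=\beta$. Hence $\alpha\geq\beta$, with equality if and only if $m_2(H_1)=\beta$. The next two lemmas are standard.

\begin{lem}\label{lem:heart}
There is a heart $(H_1',H_2')$ with $H_1'\subseteq H_1$, $H_2'\subseteq H_2$ and $m_2(H_1',H_2')=\alpha$.
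\end{lem}

\begin{proof}
Let $H_2'$ be a minimal subgraph of $H_2$ with $d_2(H_2')=\beta$. If $\alpha=\beta$, choose $H_1'\subseteq H_1$ in the same way. Otherwise, let $H_1'$ be a minimal subgraph of $H_1$ with $d_2(H_1',H_2)=\alpha$, and note that $m_2(H_1')>\beta$ by~\eqref{eq:sign}. In both cases the pair is as required.
\end{proof}

From now on $(H_1,H_2)$ is a heart, unless we say otherwise.

\begin{lem}\label{lem:density}
Let $i\in\{1,2\}$. Then $\lambda_i(H_i)=\tau$. Every non-empty proper subgraph $J$ of $H_i$ satisfies $\lambda_i(J)\geq\tau$, with equality only if $J\cong K_2$.
\end{lem}

\begin{proof}
If $i=2$ or $\alpha=\beta$, then $H_i$ is strictly $2$-balanced with $2$-density $\beta$, and
\[
\lambda_i(J)-\tau=(v(J)-2)-\frac{e(J)-1}{\beta}.
\]
This vanishes for $J=H_i$ and for $J\cong K_2$, and is positive for all other non-empty $J\subseteq H_i$. If $i=1$ and $\alpha>\beta$, then $\lambda_1(J)-\tau=e(J)\big(1/d_2(J,H_2)-1/\alpha\big)$. This vanishes for $J=H_1$ and is positive for all other non-empty $J\subseteq H_1$.
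\end{proof}

A \emph{tree-decomposition} of a graph $F$ is a tree with a set of vertices of $F$, called a \emph{bag}, at each node. Each vertex and each edge of $F$ must lie in some bag, and the nodes whose bags contain a given vertex must form a subtree. We recall a well-known count.

\begin{lem}\label{lem:count}
For every $w\in\mathbb N$ there is $A>1$ with the following property. For each $s\in\mathbb N$, up to isomorphism at most $A^s$ graphs have a tree-decomposition with at most $s$ bags, each of size at most $w$.
\end{lem}

\begin{proof}
Root the tree and number the vertices within each bag. At each node, record the size of the bag, the pairs of numbers that form edges, and the pairs $(a,a')$ such that vertex $a$ of the bag is vertex $a'$ of the parent bag. There are at most $D:=(w+1)4^{w^2}$ possible records at a node. The bags containing a vertex form a subtree, so the rooted tree and its records determine the graph up to isomorphism. There are at most $4^s$ unlabelled rooted trees with at most $s$ nodes, so we may take $A:=4D$.
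\end{proof}

\section{Minimal Ramsey graphs}\label{sec:minimal}

A graph \emph{crosses} $F$ if it has both an edge in $F$ and an edge outside $F$. The following properties are standard. Compare~\cite[Lemma~3.2]{ksw} for (i) and (ii), and~\cite{ns,h} for the $2$-connectivity of $H_1$ and $H_2$ that underlies (iii).

\begin{lem}\label{lem:minimal}
Let $G$ be a minimal Ramsey graph.
\begin{enumerate}[\rm(i)]
\item $G\in\mathcal C^*$. In particular, every edge of $G$ lies in a copy of $H_1$.
\item Every non-empty proper subgraph $F$ of $G$ is crossed by a copy of $H_1$ or $H_2$ in $G$.
\item $G$ is $2$-connected.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Choose a minimal family $\mathcal L$ of copies of $H_2$ such that every red/blue colouring of $G$ with no red $H_1$ has a blue member of $\mathcal L$. Each edge $e$ lies in a member of $\mathcal L$, as we see by colouring $G-e$ validly and making $e$ blue.

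Now let $L\in\mathcal L$ and $e\in E(L)$. By the minimality of $\mathcal L$, there is a colouring with no red $H_1$ in which $L$ is the only blue member of $\mathcal L$. Recolouring $e$ red must create a red copy $R$ of $H_1$, and then $E(L)\cap E(R)=\{e\}$. Thus $\mathcal L\subseteq\mathcal L^*_G$.

(ii) Both $F$ and $G-E(F)$ have valid colourings. Combining them gives a colouring of $G$. This has a red $H_1$ or a blue $H_2$, which must cross $F$.

(iii) By minimality $G$ has no isolated vertices. So if $G$ is not $2$-connected, it is the union of non-empty graphs $F$ and $F'$ with at most one common vertex. By (ii), some copy $H$ of some $H_i$ has edges in both. Lemma~\ref{lem:density} gives
\[
\tau=\lambda_i(H)\geq\lambda_i(H\cap F)+\lambda_i(H\cap F')-1\geq2\tau-1,
\]
which contradicts $\tau>1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:prob}}\label{sec:grow}

\subsection{Extending a subgraph}

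Let $K:=v_2+e_2v_1$. The following lemma is the key step.

\begin{lem}\label{lem:extend}
Let $F$ be a non-empty proper subgraph of a minimal Ramsey graph $G$. There is a graph $X\subseteq G$ with $v(X)\leq K$ and $E(X)\not\subseteq E(F)$ such that
\[
\lambda(F\cup X)\leq\lambda(F),\qquad\text{with equality only if }F\cap X\cong K_2.
\]
\end{lem}

\begin{proof}
If a copy $R$ of $H_1$ shares an edge with a graph $C$, then Lemma~\ref{lem:density} gives
\begin{equation}\label{eq:glue}
\lambda(C\cup R)=\lambda(C)+\tau-\lambda(C\cap R)\leq\lambda(C),
\end{equation}
with equality only if $R\subseteq C$ or $C\cap R\cong K_2$. So if some copy of $H_1$ in $G$ crosses $F$, we can take it as $X$.

Suppose that no copy of $H_1$ crosses $F$. By Lemma~\ref{lem:minimal}(ii), some copy $L$ of $H_2$ does. For each edge of $L$ outside $F$, use Lemma~\ref{lem:minimal}(i) to choose a copy of $H_1$ containing it. These copies do not cross $F$, so they share no edge with $F$.

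Call two of the chosen copies adjacent if they share an edge. For each connected component of this relation, take the union of its copies, and let $C_1,\ldots,C_s$ be the resulting graphs. Each $C_i$ can be built from one copy of $H_1$ by repeatedly adding a copy that shares an edge with the part already built. Hence~\eqref{eq:glue} gives
\begin{equation}\label{eq:cluster}
\lambda(C_i)\leq\tau\qquad(1\leq i\leq s).
\end{equation}
Let $X:=L\cup C_1\cup\cdots\cup C_s$. Then $v(X)\leq K$, and $X$ has an edge outside $F$.

Put $C_0:=F$, and let $J_i:=C_i\cap L$ for $0\leq i\leq s$. The graphs $C_0,\ldots,C_s$ are pairwise edge-disjoint, each contains an edge of $L$, and together they cover $E(L)$. Since $s\geq1$, the $J_i$ are therefore non-empty proper subgraphs of $L$ whose edge sets partition $E(L)$. By Lemma~\ref{lem:density},
\begin{equation}\label{eq:partition}
v(L)-\sum_{i=0}^sv(J_i)=\lambda_2(L)-\sum_{i=0}^s\lambda_2(J_i)\leq\tau-(s+1)\tau=-s\tau.
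\end{equation}
Counting the vertices inside and outside $L$ separately, we have
\begin{equation}\label{eq:vertices}
v(F\cup X)\leq v(L)+\sum_{i=0}^s\big(v(C_i)-v(J_i)\big).
\end{equation}
Moreover, $e(F\cup X)=\sum_{i=0}^se(C_i)$. So~\eqref{eq:cluster}--\eqref{eq:vertices} yield
\[
\lambda(F\cup X)\leq\sum_{i=0}^s\lambda(C_i)+v(L)-\sum_{i=0}^sv(J_i)\leq\lambda(F)+s\tau-s\tau=\lambda(F).
\]

Suppose that equality holds. Equality in~\eqref{eq:partition} forces $J_0\cong K_2$. Equality in~\eqref{eq:vertices} means that no vertex outside $L$ lies in two of the $C_i$, so $V(F)\cap V(X)=V(J_0)$. Hence $F\cap X=J_0\cong K_2$.
\end{proof}

\subsection{The union bound}

As $\alpha$ is rational, we can fix $q\in\mathbb N$ such that $\lambda$ takes its values in $\frac1q\mathbb Z$. Let $w:=(2q+1)K$, let $A$ be given by Lemma~\ref{lem:count}, and set
\[
b:=A^{-6q},\qquad t:=\left\lceil\frac{\log_An}{2q}\right\rceil.
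\]
Let $\mathcal F$ contain one representative of each isomorphism class of graphs $F$ that have a tree-decomposition with at most $t+1$ bags, each of size at most $w$, and that satisfy at least one of
\[
\text{(a)}\ \ m(F)>\alpha;\qquad\qquad\text{(b)}\ \ e(F)\geq t\ \text{ and }\ \lambda(F)\leq2.
\]

\begin{claim}\label{claim:witness}
Every minimal Ramsey graph $G$ with $m(G)>\alpha$ contains a copy of a member of $\mathcal F$.
\end{claim}

\begin{proof}
Let $F_0\cong K_2$ be an edge of $G$. As long as $i<t$ and $m(F_i)\leq\alpha$, we have $F_i\neq G$. We then apply Lemma~\ref{lem:extend} to $F_i$ to obtain a graph $X_i$, and put $F_{i+1}:=F_i\cup X_i$. Let $F_j$ be the last graph constructed. Each step adds an edge and does not increase $\lambda$, and $\lambda(F_0)<2$. Thus $F_j$ satisfies (a) or (b).

Call a step \emph{degenerate} if it decreases $\lambda$, necessarily by at least $1/q$. For $i<j$ we have $m(F_i)\leq\alpha$, and so $\lambda(F_i)\geq0$. Hence fewer than $2q$ steps before the last are degenerate, and at most $2q$ steps are degenerate in total.

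We build a tree-decomposition along the way, starting with the single bag $V(F_0)$. At a degenerate step, add $V(X_i)$ to every bag. At any other step, $F_i\cap X_i$ is a single edge; attach a new leaf with bag $V(X_i)$ to a node whose bag contains this edge. Both operations turn a tree-decomposition of $F_i$ into one of $F_{i+1}$. At the end there are at most $t+1$ bags, each of size at most $K+2qK=w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prob}]
Let $p\leq bn^{-1/\alpha}$. The probability that $G_{n,p}$ contains a copy of a graph $J$ is at most $n^{v(J)}p^{e(J)}\leq b^{e(J)}n^{\lambda(J)}$.

Let $F\in\mathcal F$. If $F$ satisfies (a), then it has a subgraph $J$ with $\lambda(J)<0$, and hence $\lambda(J)\leq-1/q$. If $F$ satisfies (b), then $b^{e(F)}n^{\lambda(F)}\leq b^tn^2\leq n^{-1}$. In either case $G_{n,p}$ contains a copy of $F$ with probability at most $n^{-1/q}$.

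By Lemma~\ref{lem:count}, $|\mathcal F|\leq A^{t+1}\leq A^2n^{1/(2q)}$. So the probability that $G_{n,p}$ contains a copy of some member of $\mathcal F$ is at most $A^2n^{-1/(2q)}=o(1)$. Claim~\ref{claim:witness} completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Let $H_1,\ldots,H_r$ be as in Conjecture~\ref{conj:kk}, and let $(H_1',H_2')$ be the heart given by Lemma~\ref{lem:heart}. A valid colouring for $(H_1',H_2')$ shows that $G_{n,p}\not\to(H_1,\ldots,H_r)$. We may therefore assume that $r=2$ and that $(H_1,H_2)$ is a heart. Conjecture~\ref{conj:a} excludes the case $H_1\cong H_2$, which, as in~\cite{h}, is covered by Theorem~\ref{thm:rr}. (Alternatively, it follows from Theorems~\ref{thm:prob} and~\ref{thm:colour}.)

So let $H_1\not\cong H_2$, and let $\varepsilon$ be given by Conjecture~\ref{conj:a}. By Lemma~\ref{lem:minimal}(i) and (iii), a minimal Ramsey graph $G$ with $m(G)\leq\alpha$ would belong to $\hat{\mathcal A}(H_1,H_2,\varepsilon)$. It would then have a valid colouring, which is impossible. Hence every minimal Ramsey graph has $m(G)>\alpha$. By Theorem~\ref{thm:prob}, for $p\leq bn^{-1/\alpha}$ the graph $G_{n,p}$ a.a.s.\ contains no minimal Ramsey graph, and so has a valid colouring.\qed

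\section{Proof of Theorem~\ref{thm:colour}}\label{sec:colour}

For an edge set $B$ and a vertex set $U$, let $e_B(U)$ be the number of edges of $B$ inside $U$. For integers $0\leq\ell<2k$, call $B$ \emph{$(k,\ell)$-sparse} if $e_B(U)\leq k|U|-\ell$ whenever $|U|\geq2$. The $(1,1)$-sparse sets are the forests. We use two classical facts.
\begin{itemize}
\item The $(k,\ell)$-sparse edge sets of a graph are the independent sets of a matroid~\cite{lorea,ls}.
\item Suppose that two matroids on $E$ have rank functions satisfying $\rho_1(Y)+\rho_2(Y)\geq|Y|$ for all $Y\subseteq E$. Then $E$ can be partitioned into an independent set of the first and an independent set of the second~\cite{ef}.
\end{itemize}

Let $k:=\lfloor\alpha\rfloor\geq1$. The next lemma is a special case of a result of Yancey~\cite[Section~2]{y}, who also derives it from these facts. Matroids were used earlier in~\cite{ksw} when $m(G)$ is an integer.

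\begin{lem}\label{lem:forest}
Let $\ell$ be an integer with $0\leq\ell<2k$ and $\ell\leq2\alpha(k+1-\alpha)$. If $m(G)\leq\alpha$, then $E(G)$ can be partitioned into a forest and a $(k,\ell)$-sparse set.
\end{lem}

\begin{proof}
We first show that every set $U$ of $u\geq2$ vertices satisfies
\begin{equation}\label{eq:local}
(1-1/\alpha)\,e(G[U])<ku-\ell.
\end{equation}
For $u\geq2\alpha+1$, the left side is at most $(\alpha-1)u=ku-(k+1-\alpha)u<ku-\ell$. For $2\leq u\leq2\alpha+1$, it is at most $(1-1/\alpha)u(u-1)/2$. This convex function is less than $ku-\ell$ at $u=2$. The same holds at $u=2\alpha+1$, where the function equals $(\alpha-1)u$. This proves~\eqref{eq:local}.

We now check the rank condition for the graphic matroid and the matroid of $(k,\ell)$-sparse sets. A vertex-disjoint union of sparse sets is sparse, so both ranks are additive over connected components. It is thus enough to consider the edge set $Y$ of a non-empty connected subgraph, say on $s$ vertices. Let $B$ be a maximal $(k,\ell)$-sparse subset of $Y$. We must show that $|Y\setminus B|\leq s-1$.

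Call $U$ \emph{tight} if $|U|\geq2$ and $e_B(U)=k|U|-\ell$. By the maximality of $B$, each edge of $Y\setminus B$ lies inside a tight set. If two tight sets $U,U'$ share at least two vertices, then their union is tight, because $e_B(U\cup U')\geq e_B(U)+e_B(U')-e_B(U\cap U')$. Hence no edge lies inside two maximal tight sets. For a tight set $U$, \eqref{eq:local} gives
\[
e_{Y\setminus B}(U)=e_Y(U)-(k|U|-\ell)<e_Y(U)/\alpha.
\]
Summing over the maximal tight sets, we obtain $|Y\setminus B|<|Y|/\alpha\leq s$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:colour}]
Every subgraph of $G$ has a vertex of degree at most $2\alpha$. We can therefore order $V(G)$ so that each vertex has at most $\lfloor2\alpha\rfloor\leq2k+1$ earlier neighbours. Since $v_1\geq3$ and $e_1=\alpha(v_1-2)+\alpha/\beta$, we have
\begin{equation}\label{eq:e1}
e_1-1\geq\alpha(v_1-2)\geq k(v_1-2).
\end{equation}
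The first inequality is strict if $\alpha>\beta$, and the second is strict if $\alpha>k$. The colourings in Cases~1 and~2 below are standard; compare~\cite{ns,bhh,ksw}.

\medskip\noindent\textbf{Case 1.} $\alpha=\beta=k$.

Here $k\geq2$, and each vertex has at most $2k$ earlier neighbours. If $H_i\not\cong K_3$, then $v_i\geq4$ and $H_i$ has minimum degree greater than $k$. Indeed, deleting a vertex of degree at most $k$ would leave a proper subgraph with $d_2\geq k$.

If neither $H_i$ is a triangle, colour so that each vertex sends at most $k$ edges of each colour to earlier vertices. If exactly one is a triangle, then $k=2$. Split $V(G)$ greedily into two classes so that each vertex has at most two earlier neighbours in its own class. Give the edges between the classes the colour in which triangles are forbidden, and all other edges the other colour. If both are triangles, then $\chi(G)\leq5$, and we pull back the colouring of $K_5$ by two $5$-cycles. Each of these colourings is valid.

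\medskip\noindent\textbf{Case 2.} Case 1 does not hold, and $v_1\leq2\alpha$.

Deleting one end of each non-edge of $H_1$ leaves a clique. By~\eqref{eq:e1}, its order is at least
\[
v_1-\binom{v_1}{2}+e_1\geq\alpha+1+(v_1-3)\Big(\alpha-\frac{v_1}{2}\Big)\geq\alpha+1\geq k+1.
\]
The first or the last inequality is strict, so $K_{k+2}\subseteq H_1$. Split $V(G)$ greedily into $k+1$ classes so that each vertex has at most one earlier neighbour in its own class. Colour the edges between classes red and the others blue. The red graph is $(k+1)$-partite and the blue graph is a forest. Since $H_2$ contains a cycle, the colouring is valid.

\medskip\noindent\textbf{Case 3.} Case 1 does not hold, and $v_1>2\alpha$.

Let $\ell:=\max\{0,kv_1-e_1+1\}$, so that $H_1$ is not $(k,\ell)$-sparse. One of the inequalities in~\eqref{eq:e1} is strict, so $\ell<2k$. Moreover,
\[
kv_1-e_1+1\leq2\alpha-(\alpha-k)v_1\leq2\alpha(k+1-\alpha).
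\]
Apply Lemma~\ref{lem:forest}, and colour the forest blue and the $(k,\ell)$-sparse set red. This colouring is valid.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

The proof of Theorem~\ref{thm:main} does not use the finiteness of $\hat{\mathcal A}(H_1,H_2,\varepsilon)$, and it needs valid colourings only for the members of that family with $m(G)\leq m_2(H_1,H_2)$. That the hypothesis can be weakened in this way was already known from~\cite{bhh,ksw}.

Lemma~\ref{lem:heart} and Theorems~\ref{thm:prob} and~\ref{thm:colour} together prove the $0$-statement of Conjecture~\ref{conj:kk} outright, including the symmetric case. The only external results used on this route are the two matroid facts in Section~\ref{sec:colour}. We have not addressed the extensions to families of graphs~\cite{ksw,y} or to hypergraphs~\cite{bhh}.

\begin{thebibliography}{99}

\bibitem{bhh} C.~Bowtell, R.~Hancock and J.~Hyde, Proof of the Kohayakawa--Kreuter conjecture for the majority of cases, arXiv:2307.16760.

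\bibitem{cmsw} M.~Christoph, A.~Martinsson, R.~Steiner and Y.~Wigderson, Resolution of the Kohayakawa--Kreuter conjecture, \emph{Proc. Lond. Math. Soc.} \textbf{130} (2025), e70013.

\bibitem{ef} J.~Edmonds and D.~R.~Fulkerson, Transversals and matroid partition, \emph{J. Res. Nat. Bur. Standards Sect. B} \textbf{69B} (1965), 147--153.

\bibitem{h} J.~Hyde, Towards the $0$-statement of the Kohayakawa--Kreuter conjecture, \emph{Combin. Probab. Comput.} \textbf{32} (2023), 225--268; arXiv:2105.15151.

\bibitem{kk} Y.~Kohayakawa and B.~Kreuter, Threshold functions for asymmetric Ramsey properties involving cycles, \emph{Random Structures Algorithms} \textbf{11} (1997), 245--276.

\bibitem{kss} Y.~Kohayakawa, M.~Schacht and R.~Sp\"ohel, Upper bounds on probability thresholds for asymmetric Ramsey properties, \emph{Random Structures Algorithms} \textbf{44} (2014), 1--28.

\bibitem{ks} E.~Kuperwasser and W.~Samotij, The list-Ramsey threshold for families of graphs, arXiv:2305.19964.

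\bibitem{ksw} E.~Kuperwasser, W.~Samotij and Y.~Wigderson, On the Kohayakawa--Kreuter conjecture, \emph{Math. Proc. Cambridge Philos. Soc.} \textbf{178} (2025), 293--320.

\bibitem{ls} A.~Lee and I.~Streinu, Pebble game algorithms and sparse graphs, \emph{Discrete Math.} \textbf{308} (2008), 1425--1437.

\bibitem{lmms} A.~Liebenau, L.~Mattos, W.~Mendon\c{c}a and J.~Skokan, Asymmetric Ramsey properties of random graphs involving cliques and cycles, \emph{Random Structures Algorithms} \textbf{62} (2023), 1035--1055.

\bibitem{lorea} M.~Lorea, On matroidal families, \emph{Discrete Math.} \textbf{28} (1979), 103--106.

\bibitem{msss} M.~Marciniszyn, J.~Skokan, R.~Sp\"ohel and A.~Steger, Asymmetric Ramsey properties of random graphs involving cliques, \emph{Random Structures Algorithms} \textbf{34} (2009), 419--453.

\bibitem{mns} F.~Mousset, R.~Nenadov and W.~Samotij, Towards the Kohayakawa--Kreuter conjecture on asymmetric Ramsey properties, \emph{Combin. Probab. Comput.} \textbf{29} (2020), 943--955.

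\bibitem{ns} R.~Nenadov and A.~Steger, A short proof of the random Ramsey theorem, \emph{Combin. Probab. Comput.} \textbf{25} (2016), 130--144.

\bibitem{rr1} V.~R\"odl and A.~Ruci\'nski, Lower bounds on probability thresholds for Ramsey properties, in \emph{Combinatorics, Paul Erd\H{o}s is Eighty, Vol.~1}, J\'anos Bolyai Math. Soc., Budapest, 1993, 317--346.

\bibitem{rr2} V.~R\"odl and A.~Ruci\'nski, Threshold functions for Ramsey properties, \emph{J. Amer. Math. Soc.} \textbf{8} (1995), 917--942.

\bibitem{y} M.~P.~Yancey, Resolving the Kohayakawa--Kreuter conjecture for families, arXiv:2603.03086.

\end{thebibliography}

\end{document}
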